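\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\def\ov{\overline}
\def\wt{\widetilde}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\tc{{\mathtt c}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}

\title[Homotopy types of pseudomanifolds]{Homotopy types of pseudomanifolds\\ and the factorization of the cap product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intersection homology; cap product; Poincar\'e complex; total surgery obstruction}
\subjclass[2020]{55N33, 57P10, 57N80, 57R67}

\begin{document}

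\begin{abstract}
We characterize the homotopy types of normal oriented PL pseudomanifolds of dimension at least $4$ by a condition on a cap product. Each of them contains a pseudomanifold whose intersection homology, in every perversity, is ordinary homology or ordinary cohomology. Such a model can be obtained from any normal pseudomanifold by a cell-like resolution. In particular, every finite oriented Poincar\'e complex of dimension at least $4$ is homotopy equivalent to a normal pseudomanifold whose intersection homology does not depend on the perversity. We also prove that, from dimension $5$ on, a pseudomanifold with this property has the homotopy type of a topological manifold as soon as its links satisfy the conditions of Goresky and Siegel for integral duality.
\end{abstract}

\maketitle

Consider a compact oriented pseudomanifold $X$ of dimension $n$. By the work of M.~Goresky and R.~MacPherson \cite{GM}, each perversity $\ov p$ splits the cap product with $[X]$ into two maps,
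\begin{equation}\label{equa:GM}
H^{k}(X)\xrightarrow{\alpha^{\ov p}} H^{\ov p}_{n-k}(X)\xrightarrow{\beta^{\ov p}} H_{n-k}(X).
\end{equation}
D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e \cite{CST} express $\alpha^{\ov p}$ by an intersection cap product, over any commutative ring. They deduce that a normal $X$ satisfies Poincar\'e duality exactly when the two extreme perversities give the same homology.

The composite in (\ref{equa:GM}) depends only on the oriented homotopy type of $X$, whereas the middle term does not. This raises three questions. Which homotopy types, and in particular which Poincar\'e duality spaces, come from normal pseudomanifolds? How much of the middle term is imposed by the homotopy type? If all the maps in (\ref{equa:GM}) are isomorphisms, how far is $X$ from a manifold? On the last point, Goresky and MacPherson conjectured in \cite{GM} that a normal $X$ must then be a homology manifold, and H.~King \cite{King} found a counterexample.

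We address these questions for piecewise linear pseudomanifolds, which are always assumed compact, connected and oriented. We call a normal pseudomanifold \emph{hypernormal} if each of its links of dimension $d$ is $(d-2)$-connected. One more degree of connectivity would make it a homology manifold. Our main result answers the first two questions.

\begin{theorem}\label{thm:real}
Let $K$ be a finite connected complex with fundamental group $\pi$, and let $n\geq 4$. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $K$ has the homotopy type of a normal $n$-dimensional pseudomanifold.
\item There is a class $z\in H_n(K;\Z)$ such that $-\cap z\colon H^k(K;\Z\pi)\to H_{n-k}(K;\Z\pi)$ is an isomorphism for all $k\geq n$.
\item $K$ has the homotopy type of a hypernormal $n$-dimensional pseudomanifold.
\end{enumerate}
Moreover, on a hypernormal pseudomanifold and with any local coefficients, $\alpha^{\ov p}$ is an isomorphism if $\ov p(3)=0$, and $\beta^{\ov p}$ is an isomorphism if $\ov p(3)=1$.
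\end{theorem}

Every perversity has $\ov p(3)\in\{0,1\}$. Thus, inside any such homotopy type, all the factorizations (\ref{equa:GM}) can be made trivial at the same time. This can even be achieved locally.

\begin{theorem}\label{thm:resol}
For every normal $n$-dimensional pseudomanifold $X$, there exist a hypernormal pseudomanifold $X'$ and a cell-like map $X'\to X$ which is a homeomorphism over the complement of the $(n-4)$-skeleton of $X$.
\end{theorem}

Theorem~\ref{thm:real} gives a geometric model for Poincar\'e complexes.

\begin{theorem}\label{thm:poincare}
Every finite connected oriented Poincar\'e complex of dimension $n\geq 4$ is homotopy equivalent to a normal $n$-dimensional pseudomanifold for which $\alpha^{\ov p}$ and $\beta^{\ov p}$ are isomorphisms, for all perversities and all local coefficients.
\end{theorem}

In each dimension $n\geq 4$, some of these complexes are not homotopy equivalent to any closed topological manifold. So the conjecture of Goresky and MacPherson fails even up to homotopy, and even if local coefficients are added to its hypothesis. Our last result shows that it becomes true, up to homotopy, for IP spaces. These are the pseudomanifolds whose links satisfy the conditions of M.~Goresky and P.~Siegel for integral duality (Definition~\ref{def:IP}). Only the lower middle perversity $\ov m$ is needed.

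\begin{theorem}\label{thm:manifold}
Let $X$ be a normal IP space of dimension $n\geq 5$, with fundamental group $\pi$. If $\beta^{\ov m}\colon H_*^{\ov m}(X;\Z\pi)\to H_*(X;\Z\pi)$ is an isomorphism, then $X$ is homotopy equivalent to a closed topological $n$-manifold.
\end{theorem}

To our knowledge, the earlier geometric descriptions of Poincar\'e complexes are of a different kind. They include the top cell decomposition of C.T.C.~Wall \cite{Wall} and the patch spaces of L.~Jones \cite{Jones}, which are glued from manifolds by homotopy equivalences. C.~McCrory \cite{McCrory} characterized homology manifolds by a duality condition on the diagonal. For polyhedral homology manifolds, the conclusion of Theorem~\ref{thm:manifold} is due to D.~Galewski and R.~Stern \cite{GaS}.

Several of our tools are borrowed. Resolving singularities by replacing cones with contractible fillings goes back to M.~Cohen \cite{Cohen} and D.~Sullivan \cite{Sullivan}. The point of Theorem~\ref{thm:resol} is that hypernormal fillings always exist. Our first construction is a variant of the realization of cycles by blocks, as in \cite{BRS}. Theorem~\ref{thm:manifold} rests on the total surgery obstruction of A.~Ranicki \cite{Ranicki}. Its proof uses an idea from the visible $L$-theory of M.~Weiss \cite{Weiss}, and a symmetric structure on intersection chains of the type built in \cite{FM,BLM}.

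\tableofcontents

All complexes are finite simplicial complexes, apart from universal covers, which are denoted by a tilde. We write $Y^{(k)}$ for a skeleton, $\lk_Y\sigma$ for a link, $\tc Y$ for a cone and $*$ for the join, with $A*\emptyset=A$. Connected spaces are non-empty. A map is $r$-connected if it is bijective on $\pi_i$ for $i<r$ and onto on $\pi_r$. If $\Lambda=\Z[\pi_1Y]$, then $H_*(Y;\Lambda)=H_*(\wt Y)$ and $H^*(Y;\Lambda)=H^*_c(\wt Y)$. Unspecified coefficients are integers.

\section{Background on pseudomanifolds and intersection homology}\label{sec:recall}

Our references for this section are \cite{GM} and \cite{Friedman}.

\begin{definition}
An \emph{$n$-dimensional pseudomanifold} is a complex in which each simplex lies in an $n$-simplex and each $(n-1)$-simplex lies in exactly two. It is \emph{normal} if the links of dimension $d\geq1$ of its simplices are connected. It is \emph{hypernormal} if, in addition, they are $(d-2)$-connected.
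\end{definition}

The links in a subdivision are, up to PL homeomorphism, the old links and iterated suspensions of them. Hence these notions do not depend on the triangulation. They pass to links. We filter a pseudomanifold by its skeleta of dimension at most $n-2$.

A perversity satisfies $\ov p(2)=0$ and $\ov p(c)\leq \ov p(c+1)\leq \ov p(c)+1$. We use $\ov 0$, $\ov t(c)=c-2$ and $\ov m(c)=\lfloor (c-2)/2\rfloor$. For $\ov p\leq\ov q$, inclusion induces $\beta^{\ov p,\ov q}\colon H_*^{\ov p}\to H^{\ov q}_*$, and we have $\alpha^{\ov p}=\beta^{\ov 0,\ov p}\alpha^{\ov 0}$ and $\beta^{\ov p}=\beta^{\ov t}\beta^{\ov p,\ov t}$. On a normal pseudomanifold, $\alpha^{\ov 0}$ and $\beta^{\ov t}$ are isomorphisms. This statement is local, so it holds with coefficients in any local system on $X$.

Let $O_\sigma$ be the open star of a simplex $\sigma$, with link $L$ of dimension $d\geq 1$. It is the product of a Euclidean space and the open cone on $L$. For any group of coefficients, the cone formula reads
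\begin{equation}\label{equa:cone}
H_i^{\ov p}(O_\sigma)=\begin{cases} H_i^{\ov p}(L)&\text{if } i<d-\ov p(d+1),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
A non-empty intersection of open stars is an open star. By Mayer--Vietoris, $\beta^{\ov p,\ov q}$ is therefore an isomorphism on $X$ if it is one on every $O_\sigma$.

\begin{proposition}\label{prop:trivial}
Let $X$ be hypernormal, and take coefficients in any local system. Then $\alpha^{\ov p}$ is an isomorphism if $\ov p(3)=0$, and $\beta^{\ov p}$ is an isomorphism if $\ov p(3)=1$.
\end{proposition}

\begin{proof}
We argue by induction on the dimension. Only the links $L$ of dimension $d\geq2$ matter. The local system is constant on $O_\sigma$, and $H_j(L)=H^j(L)=0$ for $1\leq j\leq d-2$, with any constant coefficients.

Suppose $\ov p(3)=0$, so that $\ov p(d+1)\leq d-2$. By induction, $H_i^{\ov 0}(L)\cong H_i^{\ov p}(L)\cong H^{d-i}(L)$. This group vanishes for $d-\ov p(d+1)\leq i<d$. By (\ref{equa:cone}), $\beta^{\ov 0,\ov p}$ is an isomorphism on $O_\sigma$, hence on $X$.

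Suppose $\ov p(3)=1$, so that $\ov p(d+1)\geq1$. By induction, $H_i^{\ov p}(L)\cong H_i^{\ov t}(L)\cong H_i(L)$. This group vanishes for $1\leq i<d-\ov p(d+1)$. So $\beta^{\ov p,\ov t}$ is an isomorphism on $O_\sigma$, hence on $X$.
\end{proof}

\begin{definition}[\cite{GS,Pardon}]\label{def:IP}
A pseudomanifold is an \emph{IP space} if $H^{\ov m}_k(L)=0$ for each link $L$ of dimension $2k>0$, and $H_k^{\ov m}(L)$ is torsion free for each link $L$ of dimension $2k+1$.
\end{definition}

The groups $H_*^{\ov m}$ of an IP space of dimension $d$ satisfy Poincar\'e duality over $\Z$ \cite{GS}. In particular, the torsion subgroups of $H_i^{\ov m}$ and $H^{\ov m}_{d-1-i}$ are isomorphic.

\section{Pseudomanifolds built on a cycle}\label{sec:build}

In this section $n\geq4$. We first realize a cycle of a complex $Y$ by a pseudomanifold with highly connected links. It has too much homology in degree $n-1$, and we then remove the excess. Both steps use a single operation.

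\begin{definition}
Let $\sigma$ be a simplex of a complex $P$, with link $L$, possibly empty. Let $W$ be a compact polyhedron containing $L$ with a PL collar. Triangulate $W$ so that $L$ is a full subcomplex. The \emph{replacement of $\sigma$ by means of $W$} is the complex $P'$ obtained from $P$ by substituting $\partial\sigma*W$ for the star $\sigma*L=\partial\sigma*\tc L$.
\end{definition}

Let $W^\circ\simeq W$ be the complement of an open collar of $L$. Sending $W^\circ$ to the apex defines a map $W\to\tc L$, and then a map $q\colon P'\to P$ which is the identity outside the open star. When $W=\tc L$, the replacement is a stellar subdivision and we take for $q$ the evident homeomorphism instead.

\begin{lemma}\label{lem:replace}
The replacement has the following properties.
\begin{enumerate}[(a)]
\item Up to homotopy, $P$ is obtained from $P'$ by coning off $\partial\sigma*W^\circ$. So $q$ is $(r+1)$-connected if $\partial\sigma*W$ is $r$-connected, $r\geq0$. If $W$ is contractible, $q$ is cell-like.
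\item A simplex common to $P$ and $P'$ which is not a face of $\sigma$ has PL homeomorphic links in $P$ and $P'$.
\item The link of a new simplex is an iterated suspension of $\lk_W\eta$, for some simplex $\eta$ of $W$ not contained in $L$.
\item If $\sigma'$ is a proper face of $\sigma$, then $\lk_{P'}\sigma'$ is obtained from $\lk_P\sigma'$ by replacing the face of $\sigma$ opposite to $\sigma'$ by means of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $P$ is the adjunction of $\sigma$ to $P'$ along $q\colon\partial\sigma*W^\circ\to\sigma$. The non-trivial fibres of $q$ are copies of $W^\circ$. This gives (a). Assertions (c) and (d) follow from the formula for links in a join. For (b), only the simplices $\sigma'*\eta$ with $\emptyset\neq\eta\subset L$ are affected, where $\sigma'$ is a proper face of $\sigma$ or is empty. In their link, $\lk_{\partial\sigma}\sigma'*\tc(\lk_L\eta)$ is exchanged for $\lk_{\partial\sigma}\sigma'*\lk_W\eta$. Because of the collar, $\lk_W\eta$ is PL homeomorphic to $\tc(\lk_L\eta)$ relative to $\lk_L\eta$.
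\end{proof}

Call a connected complex $Y$ \emph{admissible} if its simplices of dimension at most $n-3$ have connected links. Fix such a $Y$ and a simplicial $n$-cycle $z=\sum z_\sigma\sigma$. Orient all simplices and denote incidence numbers by $[\,:\,]$. We choose compact oriented manifolds as follows.
\begin{itemize}
\item For an $n$-simplex $\sigma$, let $F_\sigma$ be a set of $|z_\sigma|$ points, with the sign of $z_\sigma$.
\item For an $(n-1)$-simplex $\tau$, let $F_\tau$ be a \emph{non-empty} $1$-manifold with boundary $\bigsqcup_{\sigma>\tau}[\sigma:\tau]F_\sigma$. It exists because $\partial z=0$.
\item For an $(n-2)$-simplex $\rho$, the union $\bigcup_{\tau>\rho}[\tau:\rho]F_\tau$ is a closed oriented $1$-manifold, because $\partial\partial=0$. Let $F_\rho$ be a \emph{connected} surface with this boundary.
\end{itemize}
Starting from $Y^{(n)}$, replace each $n$-simplex $\sigma$ by means of $F_\sigma$. The link of $\tau$ has become $\partial F_\tau$, and we replace each $\tau$ by means of $F_\tau$. The link of $\rho$ has become $\partial F_\rho$, and we replace each $\rho$ by means of $F_\rho$. The result is a complex
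\[
X=\bigcup_{\dim\rho=n-2}\partial\rho*F_\rho,\qquad\text{with a map } g\colon X\to Y .
\]
Set $B=Y^{(n-3)}$, $U=X\setminus B$ and $S=\bigcup F_\rho$. Then $B\subset X\subset B*S$, so $U$ deformation retracts onto $S$.

\begin{proposition}\label{prop:build}
The complex $X$ is a normal $n$-dimensional pseudomanifold, $U$ is a manifold, $g$ is $(n-1)$-connected and $g_*[X]=z$. For each simplex $\alpha$ of $B$, with $d=n-1-\dim\alpha$, there is a $(d-1)$-connected map $\lk_X\alpha\to\lk_Y\alpha$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:replace}(b) and (c), the simplices outside $B$ have PL spheres of the right dimension as links. The three joins
\[
\partial\sigma*F_\sigma,\qquad \partial\tau*F_\tau,\qquad \partial\rho*F_\rho
\]
are $(n-2)$-connected, since $F_\tau$ is non-empty and $F_\rho$ is connected. The inclusion $Y^{(n)}\subset Y$ is $n$-connected. Hence $g$ is $(n-1)$-connected, by Lemma~\ref{lem:replace}(a). By Lemma~\ref{lem:replace}(d), the same argument applies to the link of $\alpha$, with $d\geq2$ in place of $n$. In particular $\lk_X\alpha$ is connected, and $X$ is normal.

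Finally, the three stages of $g$ successively carry the chain $\sum\partial\rho*F_\rho$ to $\sum\partial\tau*F_\tau$, to $\sum\partial\sigma*F_\sigma$ and to $z$, up to a global sign. These chains are cycles, by the choice of the boundaries. The first one orients $X$, and we fix its sign so that $g_*[X]=z$.
\end{proof}

Let $\Lambda=\Z[\pi_1Y]=\Z[\pi_1X]$, and let $\wt U$ be the preimage of $U$ in $\wt X$. Since $\dim B\leq n-3$, Poincar\'e duality in $\wt U$ gives an identification
\begin{equation}\label{equa:dual}
H^{n-1}(X;\Lambda)\cong H_c^{n-1}(\wt U)\cong H_1(\wt U).
\end{equation}
For an $(n-3)$-simplex $\alpha$, the link $\Sigma_\alpha=\lk_X\alpha=\bigcup_{\rho>\alpha}F_\rho$ is a closed connected oriented surface. Each lift $\wt\alpha$ of $\alpha$ determines a lift $\Sigma_{\wt\alpha}\subset\wt U$. The next lemma kills the class of a curve on such a surface without spoiling the links.

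\begin{lemma}\label{lem:curve}
For $1\leq i\leq r$, let $c_i\subset\Sigma_{\wt\alpha_i}$ be a non-separating simple closed curve. The $\alpha_i$ need not be distinct, and the curves may meet. There are a normal pseudomanifold $Z$ and a degree one map $Z\to X$, given by replacements inside the open stars of the $\alpha_i$, with the following properties.
\begin{enumerate}[(a)]
\item Up to homotopy, $X$ is obtained from $Z$ by attaching $r$ cells of dimension $n-1$. The basis of $H^{n-1}(X,Z;\Lambda)=\Lambda^r$ is sent to the classes $\pm[c_i]\in H_1(\wt U)$.
\item The simplices of $Y^{(n-4)}$ keep their links, up to PL homeomorphism. Every other link in $Z$, of dimension $d$, is $(d-2)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide the $\alpha_i$ relative to their boundaries, and extend the subdivision to $X$ by joins. As $n-3\geq1$, we can choose pairwise disjoint $(n-3)$-simplices $\delta_i$ in the interiors of the $\alpha_i$. We work at each $\delta_i$ separately and drop the index. The link of $\delta$ is $\Sigma=\Sigma_\alpha$.

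Attach a $2$-handle to $\Sigma\times[0,1]$ along $c\times\{1\}$. The new boundary component $\Sigma'$ is connected. Cone it off, and call the result $V$. Seen from the other side, $V$ is $\tc\Sigma'$ with a $1$-handle attached. So $V\simeq S^1$, the map $\pi_1\Sigma\to\pi_1V$ is onto, and the image of $H^1(V)$ in $H^1(\Sigma)$ is generated by the Poincar\'e dual of $c$. Replace $\delta$ by means of $V$.

(b) The new simplices have as links spheres or iterated suspensions of $\Sigma'$, and these are connected enough. By Lemma~\ref{lem:replace}(b), it remains to consider a proper face $\delta'$ of $\delta$. Its link in the subdivided simplex $\alpha$ is a sphere. This sphere is the union of two balls with common boundary $T=\lk_{\partial\delta}\delta'$, one of which is $\lk_\delta\delta'$. Hence
\[
\lk_Z\delta'\cong (\tc T*\Sigma)\cup(T*V)\cong T*(\tc\Sigma\cup_\Sigma V).
\]
The $3$-dimensional complex $\tc\Sigma\cup_\Sigma V$ is simply connected. So its iterated suspension of dimension $d$ is $(d-2)$-connected.

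(a) We have $\partial\delta*V\simeq S^{n-2}$, which gives the first assertion. Let $X_0$ be the complement of the open star of $\delta$. In the exact sequence
\[
H^{n-1}(X,Z)\to H^{n-1}(X,X_0)\to H^{n-1}(Z,X_0),
\]
the second map is a suspension of the coboundary $H^1(\Sigma)\to H^2(V,\Sigma)$. Its kernel is generated by the dual of $c$, which is therefore the image of a generator of $H^{n-1}(X,Z)=\Z$. The same holds in each lift of the star of $\delta$. Finally, the open star meets $U$ in $\R^{n-2}\times\Sigma$. So the map from $H^1(\Sigma)$ to the group (\ref{equa:dual}) is, up to sign, Poincar\'e duality on $\Sigma$ followed by the inclusion of $\Sigma_{\wt\alpha}$ in $\wt U$.
\end{proof}

\begin{proposition}\label{prop:cancel}
Suppose that $(Y,z)$ satisfies condition (ii) of Theorem~\ref{thm:real}. Let $\Delta\subset Y$ be a connected combinatorial manifold of dimension at least $n$, possibly with boundary, such that $\pi_1\Delta\to\pi_1Y$ is onto. Assume that
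\begin{enumerate}[(G)]
\item $H_1(\wt U)$ is generated by the images of the groups $H_1(\Sigma_{\wt\alpha})$ with $\alpha\subset\Delta$.
\end{enumerate}
Then one can add handles to some surfaces $F_\rho$ with $\rho\subset\Delta$, and then apply Lemma~\ref{lem:curve} with all $\alpha_i\subset\Delta$, in such a way that the composite $Z\to X\to Y$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
\emph{Step 1: the excess is a stably free module.} As $X$ is normal, the cap product $H^n(X;\Lambda)\to H_0(X;\Lambda)$ is an isomorphism. By (ii), $g^*$ is then an isomorphism on $H^k(-;\Lambda)$ for all $k\geq n$. The pair $(Y,X)$ is $(n-1)$-connected, so its cohomology is concentrated in degree $n$. There it is
\[
Q=H^n(Y,X;\Lambda)=H_1(\wt U)\,/\,g^*H^{n-1}(Y;\Lambda).
\]
The cochain complex of the pair is equivalent to a finite free complex $C^n\to\dots\to C^N$, exact except at $C^n$. Hence $Q$ is finitely generated and stably free.

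\emph{Step 2: adding a handle.} Let $X^+$ be built with $F_\rho\#(S^1\times S^1)$ in place of $F_\rho$, the sum being made in a small disc of $F_\rho^\circ$. Then $g^+$ is the composite of $g$ with a pinch map $X^+\to X$. Since $U\simeq S$, we have
\[
H_1(\wt U^+)=H_1(\wt U)\oplus\Lambda t\oplus\Lambda t',
\]
where $t$ and $t'$ are the two standard curves on a lift of the new handle. The first summand is carried by cycles in $\wt S$ which avoid the lifts of the disc. The pinch map is a homeomorphism near these cycles. So, through (\ref{equa:dual}), it induces in cohomology the inclusion of the first summand. We get $Q^+=Q\oplus\Lambda t\oplus\Lambda t'$, and (G) is preserved if $\rho\subset\Delta$. After adding enough handles, we may assume that $Q$ is free. Choose a basis $\Gamma$ of $Q$.

\emph{Step 3: a basis made of curves.} The preimage $\wt\Delta$ of $\Delta$ is a connected manifold of dimension at least $n$. So any two of its $(n-3)$-simplices are joined by a sequence in which consecutive terms are faces of a common $(n-2)$-simplex. By (G), each $\gamma\in\Gamma$ can then be written, with some zero terms if necessary, as
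\[
\gamma=a_0+\dots+a_k,\qquad a_i\in H_1(\Sigma_{\wt\alpha_i}),\quad k\geq1,
\]
where $\wt\alpha_{i-1}$ and $\wt\alpha_i$ are faces of an $(n-2)$-simplex $\wt\rho_i$ of $\wt\Delta$. For each $\gamma$ and each $i$, add a separate handle to $F_{\rho_i}$. Let $t_i,t_i'$ be the standard curves on its lift to $F_{\wt\rho_i}$. They lie on both $\Sigma_{\wt\alpha_{i-1}}$ and $\Sigma_{\wt\alpha_i}$. Consider the classes
\[
b_0=a_0+t_1,\qquad b_i=a_i-t_i+t_{i+1}\quad(0<i<k),\qquad b_k=a_k-t_k .
\]
The class $b_i$ lives in the homology of the single surface $\Sigma_{\wt\alpha_i}$. It is primitive there, since it has intersection number $\pm1$ with $t'_i$ or $t'_{i+1}$. A primitive class is represented by a non-separating simple closed curve \cite{Meyerson}.

By Step 2, the enlarged module $Q^+$ has the elements $\gamma,t_i,t_i'$ as a basis. We have $b_0+\dots+b_k=\gamma$. Modulo $Q$, the classes $b_0,\dots,b_{k-1}$ are obtained from $t_1,\dots,t_k$ by a unitriangular substitution. Hence the $b_i$ and the $t_i'$, taken for all $\gamma\in\Gamma$, form a basis of $Q^+$.

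\emph{Step 4.} Apply Lemma~\ref{lem:curve} to $X^+$ and to curves representing this basis. In the exact sequence of the triple $(Y,X^+,Z)$, the connecting map
\[
H^{n-1}(X^+,Z;\Lambda)\to H^n(Y,X^+;\Lambda)=Q^+
\]
is an isomorphism, and both pairs have no other cohomology. Thus $H^*(Y,Z;\Lambda)=0$. The finite free complex $C_*(Y,Z;\Lambda)$ is therefore contractible. As $n-1\geq3$, the map $Z\to Y$ is an isomorphism on $\pi_1$, so it is a homotopy equivalence.
\end{proof}

\section{Proofs of Theorems \ref{thm:real}, \ref{thm:resol} and \ref{thm:poincare}}\label{sec:proofs}

To check (G), we use the following consequence of excision. Let $A_k$ be the complement in $\wt X$ of the preimage of $Y^{(k)}$, so that $A_{-1}=\wt X$ and $A_{n-3}=\wt U$. Then
\begin{equation}\label{equa:excision}
H_i(A_{k-1},A_k)\cong\bigoplus_{\dim\wt\alpha=k}\wt H_{i-1}(\lk_X\alpha),\qquad 0\leq k\leq n-3 .
\end{equation}

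\begin{proof}[Proof of Theorem~\ref{thm:real}]
The last assertion is Proposition~\ref{prop:trivial}, and (iii) obviously implies (i). If $X$ is normal, then $H^k(X;\Lambda)=0$ for $k>n$. In degree $n$, both $\alpha^{\ov 0}$ and $\beta^{\ov 0}$ are isomorphisms. So (i) implies (ii).

Assume (ii). Let $Y$ be a triangulated regular neighbourhood of $K$ in $\R^N$, with $N\geq n$, and represent $z$ by a simplicial cycle of $Y$. The link of a $k$-simplex of $Y$ is a sphere or a ball of dimension $N-k-1$. So $Y$ is admissible, and the pseudomanifold $X$ of Proposition~\ref{prop:build} is hypernormal, for any choice of the surfaces $F_\rho$.

For $k\leq n-4$, the links in (\ref{equa:excision}) are simply connected. Hence $H_1(A_{n-4})=H_1(\wt X)=0$. The case $k=n-3$ now shows that $\bigoplus H_1(\Sigma_{\wt\alpha})\to H_1(\wt U)$ is onto. Thus (G) holds with $\Delta=Y$. Proposition~\ref{prop:cancel} gives a homotopy equivalence $Z\to Y\simeq K$, and $Z$ is hypernormal by Lemma~\ref{lem:curve}(b).
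\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
A Poincar\'e complex satisfies (ii), so it is homotopy equivalent to a hypernormal $X$. The class $[X]$ generates $H_n(X)$, so $\beta^{\ov p}\alpha^{\ov p}=-\cap[X]$ is an isomorphism with any local coefficients. One of the two factors is an isomorphism by Proposition~\ref{prop:trivial}. Hence both are.
\end{proof}

Theorem~\ref{thm:resol} is a consequence of the existence of contractible fillings.

\begin{proposition}\label{prop:fill}
Let $L$ be a connected hypernormal pseudomanifold of dimension $n-1\geq3$. Then $L$ is the collared boundary of a compact contractible oriented $n$-dimensional pseudomanifold with boundary $W$, in which the interior links of dimension $d\geq 1$ are connected and $(d-2)$-connected.
\end{proposition}

\begin{proof}
Let $v,w$ be new vertices, and let $\Delta$ be the simplex spanned by $w$ and all the vertices of $L$. Set
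\[
Y=(v*L)\cup\Delta,\qquad z=v*[L]-w*[L].
\]
The complex $Y$ has the homotopy type of the suspension of $L$. It is simply connected, and $(Y,z)$ satisfies (ii). Moreover, $Y\setminus v$ is contractible.

Let $\alpha$ be a simplex of dimension $n-1-d\leq n-3$. If $\alpha\subset\Delta$ and $\alpha\not\subset L$, its link is a simplex. If $\alpha\subset L$, its link has the homotopy type of the suspension of $\lk_L\alpha$. If $\alpha=v*\beta$ with $\beta\neq\emptyset$, its link is $\lk_L\beta$. In these three cases the link is $(d-2)$-connected. The link of $v$ is $L$. So $Y$ is admissible.

Build $X$ with the following choice: for the simplices containing $v$, take as $F$ a point, an arc or a disc. The corresponding replacements are stellar subdivisions. Thus $\lk_Xv\cong L$, and by Proposition~\ref{prop:build} all other links of $X$ are $(d-2)$-connected. Each remaining replacement is an adjunction along a simply connected subspace which misses $v$. Hence $g$ is a homeomorphism near $v$, and $X\setminus v\to Y\setminus v$ is an isomorphism on $\pi_1$. So $X\setminus v$ is simply connected.

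We check (G). Apply (\ref{equa:excision}) with $X\setminus v$ in place of $A_{-1}$. As before, $H_1(U)$ is generated by all the $H_1(\Sigma_\alpha)$. We must dispense with the simplices $\alpha=v*\beta$, where $\beta\subset L$ has dimension $n-4$. Let $N=\lk_X\beta$. The argument just given applies to $N$, by Lemma~\ref{lem:replace}(d). It shows that $\pi_1(N\setminus v)\cong\pi_1(\lk_Y\beta\setminus v)=1$. Now $N\cap U$ is obtained from $N\setminus v$ by removing the vertices $x$ of $\lk_\Delta\beta$, and the link of $x$ in $N$ is $\Sigma_{\beta*x}$. So $H_1(N\cap U)$ is generated by the groups $H_1(\Sigma_{\beta*x})$, with $\beta*x\subset\Delta$. Since $\Sigma_{v*\beta}\subset N\cap U$, this proves (G).

Proposition~\ref{prop:cancel} gives a homotopy equivalence $Z\to Y$. All the modifications are made at simplices of $\Delta$, and they are again adjunctions along simply connected subspaces missing $v$. So this map is a homeomorphism near $v$, and $Z\setminus v$ is simply connected. By excision and the five lemma, $H_*(Z\setminus v)\cong H_*(Y\setminus v)$. Thus $Z\setminus v$ is contractible. Let $W$ be the complement in $Z$ of a small open conical neighbourhood of $v$. Its interior links have the required connectivity by Lemma~\ref{lem:curve}(b).
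\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resol}]
Call a simplex of $X$ \emph{bad} if its link, of dimension $d$, is not $(d-2)$-connected. Bad simplices have dimension at most $n-4$. Let $\sigma$ be a maximal one. Its link $L$ is connected and hypernormal, of dimension at least $3$. Replace $\sigma$ by means of the filling $W$ of Proposition~\ref{prop:fill}.

By Lemma~\ref{lem:replace}, no new simplex is bad. The surviving simplices keep their links up to homotopy; for the faces of $\sigma$, this follows from (d) and (a). We obtain a normal pseudomanifold with one bad simplex fewer, and a cell-like map to $X$ which is a homeomorphism over $X\setminus\sigma$. We repeat the process until no bad simplex is left. A composite of cell-like maps between compact polyhedra is cell-like \cite{Lacher}.
\end{proof}

\section{Proof of Theorem \ref{thm:manifold}}\label{sec:manifold}

We recall what we need from \cite{Ranicki}; see also \cite{KMM}. Throughout this section, $\Lambda=\Z[\pi_1X]$ and $c=n-\dim\sigma$.

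A \emph{$(\Z,X)$-complex} is a bounded complex $E$ of finitely generated free abelian groups, with a decomposition $E=\bigoplus_\sigma E(\sigma)$ such that each $E[\sigma]=\bigoplus_{\tau\geq\sigma}E(\tau)$ is a subcomplex. A morphism is an equivalence if and only if it is one on each subquotient $E(\sigma)$. The \emph{assembly} $A(E)$ is a complex of free $\Lambda$-modules. The $n$-dual $E^\dagger$ satisfies
\begin{equation}\label{equa:dagger}
E^\dagger(\sigma)=E[\sigma]^{c-*},\qquad E^\dagger[\sigma]\simeq E(\sigma)^{c-*}.
\end{equation}
The tensor square is
\[
E\otimes_XE=\bigoplus_\sigma\,(E[\sigma]\otimes E[\sigma])_{*-\dim\sigma},
\]
where the differential includes the simplicial boundary, and $\Z/2$ acts by transposition. Its hyperhomology, hypercohomology and Tate cohomology are the groups $Q_*(E)$, $Q^*(E)$ and $\widehat Q^*(E)$. There is an exact sequence
\[
\dots\to\widehat Q^{i+1}(E)\to Q_i(E)\to Q^i(E)\to\widehat Q^i(E)\to\cdots .
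\]
A symmetric structure $\varphi\in Q^n(E)$ determines $\varphi_0\colon E^\dagger\to E$. It is Poincar\'e if $\varphi_0$ is an equivalence. In all cases, the boundary $\partial E=\Cone(\varphi_0)_{*+1}$ has a symmetric Poincar\'e structure $\partial\varphi$ of dimension $n-1$.

Let $C$ be the chain complex of the barycentric subdivision of $X$, where $C[\sigma]$ consists of the chains of the dual cone of $\sigma$. The class $[X]$ defines $\varphi\in Q^n(C)$, and $A(\varphi_0)$ is the cap product. If $X$ is a Poincar\'e complex, then $\partial\varphi$ has a quadratic refinement $\psi\in Q_{n-1}(\partial C)$. The \emph{total surgery obstruction} $s(X)$ is the class of $(\partial C,\psi)$ in the cobordism group of quadratic Poincar\'e $(\Z,X)$-complexes which are $1$-connective and have contractible assembly. Here $1$-connective means that $H_i(E(\sigma))=0$ for $i\leq0$. \emph{For $n\geq5$, we have $s(X)=0$ if and only if $X$ is homotopy equivalent to a closed topological $n$-manifold} \cite[Theorem 17.4]{Ranicki}, \cite[Main Theorem]{KMM}.

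The first lemma is the principle behind visible $L$-theory \cite{Weiss,Ranicki}. We include its proof.

\begin{lemma}\label{lem:tate}
If $A(E)$ is contractible, then $Q_*(E)\to Q^*(E)$ is an isomorphism.
\end{lemma}

\begin{proof}
The underlying complex $E=\Z\otimes_\Lambda A(E)$ is contractible. Summing over the vertices gives an equivariant chain map $E\otimes_XE\to E\otimes_\Z E$. Filter both sides by $\dim\lambda+\dim\mu$, where $(\lambda,\mu)$ indexes the terms $E(\lambda)\otimes E(\mu)$. On graded pieces, the map is the sum of the augmentations
\[
E(\lambda)\otimes E(\mu)\otimes C_*(\lambda\cap\mu)\to E(\lambda)\otimes E(\mu).
\]
These are equivalences when $\lambda\cap\mu\neq\emptyset$. The other pairs have $\lambda\neq\mu$, so $\Z/2$ permutes them freely and they contribute no Tate cohomology. Hence $\widehat Q^*(E)$ is the Tate cohomology of the contractible complex $E\otimes_\Z E$, which is zero.
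\end{proof}

Next we view intersection chains as a $(\Z,X)$-complex. The assignment $\sigma\mapsto C_*^{\ov m}(O_\sigma)$ is a diagram of chain complexes on the finite poset of simplices, with finitely generated homology. The category of diagrams of abelian groups on this poset has finite global dimension. Its finitely generated projectives are the diagrams $\sigma\mapsto\bigoplus_{\tau\geq\sigma}M(\tau)$, with $M(\tau)$ finitely generated and free. So there is a $(\Z,X)$-complex $I$ with natural equivalences $I[\sigma]\to C_*^{\ov m}(O_\sigma)$. In the same way, $C$ is a projective resolution of $\sigma\mapsto C_*(O_\sigma)$. The inclusion of intersection chains therefore lifts to a morphism $\beta\colon I\to C$. By Mayer--Vietoris,
\[
I(\sigma)\simeq C_*^{\ov m}(O_\sigma,O_\sigma\setminus\sigma),
\]
and $A(\beta)$ induces $\beta^{\ov m}$ with coefficients in $\Lambda$.

\begin{lemma}\label{lem:I}
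If $X$ is an IP space, there is a Poincar\'e structure $\varphi'\in Q^n(I)$ whose image by $\beta$ is $\varphi$.
\end{lemma}

\begin{proof}
For $c\geq2$, we claim that
\begin{equation}\label{equa:vanish}
H^i(I[\sigma])=0\ \text{ for } i>\ov m(c),\qquad H_i(I(\sigma))=0\ \text{ for } i<c-\ov m(c).
\end{equation}
The second statement follows from (\ref{equa:cone}). For the first one, let $L$ be the link of $\sigma$. If $c=2k+2$, then $\ov m(c)=k$. The homology of $I[\sigma]$ stops at $H_k^{\ov m}(L)$, which is torsion free. If $c=2k+1$, then $\ov m(c)=k-1$. As $H_k^{\ov m}(L)=0$, the homology of $I[\sigma]$ stops at $H^{\ov m}_{k-1}(L)$. This group is torsion free, by duality in the IP space $L$. This proves (\ref{equa:vanish}). By (\ref{equa:dagger}), the complex $I^\dagger$ satisfies (\ref{equa:vanish}) too.

The first statement says that $I[\sigma]$ is equivalent to a free complex in degrees at most $\ov m(c)$. So the summand of $I\otimes_XI$ indexed by $\sigma$ has homology in degrees at most $2\ov m(c)+n-c\leq n-2$. The same bound holds for $C$, since $C[\sigma]\simeq\Z$. The summands with $c\geq2$ form a subcomplex. On the quotient, $\beta\otimes\beta$ is an equivalence, and the homology lies in degrees $n-1$ and $n$. Hence $I\otimes_XI$ and $C\otimes_XC$ have no homology above degree $n$, and $\beta\otimes\beta$ is an isomorphism on $H_n$. In this situation $Q^n$ is the group of invariants of $H_n$. Thus $Q^n(I)\cong Q^n(C)$, which defines $\varphi'$.

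Let $E=\Cone(\varphi'_0)$. We show by induction on $c$ that $E(\sigma)$ is acyclic. For $c\leq1$, the maps $\beta$ and $\beta^\dagger$ are equivalences at $\sigma$, and the claim is Lefschetz duality for a point or an arc. For $c\geq2$, the induction hypothesis gives $E[\sigma]\simeq E(\sigma)$. By (\ref{equa:vanish}) for $I$ and $I^\dagger$, the left side has homology in degrees at most $\ov m(c)+1$. The right side has homology in degrees at least $c-\ov m(c)\geq\ov m(c)+2$. So both are acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
By hypothesis $A(\beta)$ is an equivalence, and so is its dual $A(\beta^\dagger)$. Since $\varphi_0\simeq\beta\varphi'_0\beta^\dagger$, Lemma~\ref{lem:I} shows that $X$ is a Poincar\'e complex.

As $\beta$ carries $\varphi'$ to $\varphi$, the map $(\beta,1)\colon I\oplus C\to C$ underlies a symmetric cobordism from $(I,\varphi')$ to $(C,\varphi)$, not necessarily Poincar\'e. The relative form of the boundary construction \cite{RanickiES,Ranicki} turns it into a symmetric Poincar\'e cobordism from $\partial I$ to $\partial C$. Its underlying complex is
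\[
D=\Cone(\beta\varphi_0'\colon I^\dagger\to C)_{*+1}\simeq\Cone(\beta)_{*+1}.
\]
Since $\partial I$ is contractible, $j\colon\partial C\to D$ is a symmetric Poincar\'e null-cobordism of $(\partial C,\partial\varphi)$. The assembly of $D$ is contractible.

The complex $D$ is $1$-connective. Indeed, a normal pseudomanifold is a manifold along its simplices of codimension $c\leq2$, so $D(\sigma)$ is acyclic there. Let $c\geq3$. Then $H_i(C(\sigma))=\wt H_{i-1}(\lk_X\sigma)$ vanishes for $i\leq1$ by normality, and $H_i(I(\sigma))$ vanishes for $i\leq 1$ by (\ref{equa:vanish}). So $H_i(D(\sigma))=0$ for $i\leq0$.

By Lemma~\ref{lem:tate}, quadratic and symmetric structures coincide on $\partial C$ and on $D$. By the five lemma, they coincide on the pair $j$. So the null-cobordism has a quadratic refinement. Its boundary is the unique quadratic refinement of $\partial\varphi$, which is $\psi$. Therefore $s(X)=0$.
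\end{proof}

\section{Remarks and comments}\label{sec:remarks}

\paragraph{\bf Pseudomanifolds far from manifolds}
In each dimension $n\geq5$, there are simply connected finite Poincar\'e complexes which are not homotopy equivalent to closed topological manifolds; see the recent account \cite{Klein}. Their models given by Theorem~\ref{thm:poincare} have intersection homology independent of the perversity. By Theorem~\ref{thm:manifold}, they are not homotopy equivalent to polyhedral homology manifolds either. In dimension $4$, Wall \cite{Wall} constructs oriented Poincar\'e complexes whose signature is not multiplicative in finite covers. We obtain normal pseudomanifolds with the same defect, although all the maps in (\ref{equa:GM}) are isomorphisms in every finite cover.

\medskip
\paragraph{\bf Dimension three}
The bound $n\geq4$ in Theorems~\ref{thm:real} and~\ref{thm:poincare} is sharp. The Euler characteristic of a normal $3$-dimensional pseudomanifold is the sum of the genera of its vertex links. If Poincar\'e duality holds, this sum is zero and the pseudomanifold is a manifold. But R.~Swan \cite{Swan} constructed a finite oriented Poincar\'e $3$-complex whose fundamental group is the symmetric group $\mathfrak S_3$. By a theorem of J.~Milnor \cite{Milnor}, it is not homotopy equivalent to a manifold.

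\medskip
\paragraph{\bf The top cohomology, and groups}
Condition (ii) of Theorem~\ref{thm:real} amounts to the following: $H_c^k(\wt K)=0$ for $k>n$, and $H^n_c(\wt K)$ is the trivial module $\Z$. Indeed, the vanishing gives $H_n(K)=\Hom_{\Z\pi}(H^n_c(\wt K),\Z)$, and this provides $z$.

Let $G$ be a group with a finite classifying space, and let $n\geq4$. We conclude that $G$ is the fundamental group of an aspherical normal $n$-dimensional pseudomanifold if and only if $G$ has cohomological dimension $n$ and $H^n(G;\Z G)$ is the trivial module $\Z$. This covers all orientable $n$-dimensional Poincar\'e duality groups with a finite classifying space.

\medskip
\paragraph{\bf Blown-up cohomology}
In \cite{CST}, the map $\alpha^{\ov p}$ is written as a comparison map $H^*(X;R)\to H^*_{{\rm TW},\ov p}(X;R)$ followed by an isomorphism. For the pseudomanifolds of Theorem~\ref{thm:poincare}, the comparison map is therefore an isomorphism for every perversity and every commutative ring $R$. The criterion of \cite{CST} also takes a sharper form on a hypernormal $X$. By Proposition~\ref{prop:trivial}, Poincar\'e duality holds if and only if $\beta^{\ov p,\ov q}$ is an isomorphism for a single pair $\ov p\leq \ov q$ with $\ov p(3)=0$ and $\ov q(3)=1$. One may take the two middle perversities.

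\medskip
\paragraph{\bf The scope of Theorem~\ref{thm:manifold}}
The hypotheses of this theorem hold for oriented polyhedral homology manifolds. We have not proved a converse: we do not know whether every closed oriented topological manifold of dimension at least $5$ is homotopy equivalent to an IP space satisfying them. The following example, built on the mapping tori of \cite{CS}, shows that they do not force $X$ to be a homology manifold.

\begin{example}
Let $M\in SL_3(\Z)$ be the companion matrix of $t^3-t-1$, so that $M-1$ is invertible over $\Z$. Form the mapping torus of the suspension of $M\colon T^3\to T^3$. Make it simply connected by a surgery on a section lying in its regular part. The result $X$ is a normal $5$-dimensional IP space. Its singular set consists of two circles, with link $T^3$. By (\ref{equa:cone}), the relative term of $\beta^{\ov m}$ is, up to a shift, the homology of these circles with coefficients in $H_1(T^3)$ twisted by $M$. It vanishes, so $\beta^{\ov m}$ is an isomorphism and Theorem~\ref{thm:manifold} applies to $X$.
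\end{example}

\end{document}
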